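# Progress for Timeout Asynchronous Session Types: Overlapping Timeouts, Many Parties, and the Limits of Decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pears, Bocchi, Murgia and King proved that a well-formed Timeout Asynchronous Session Type (TOAST), composed with its dual, satisfies progress. Their condition is only sufficient, covers two parties, and forbids *races*, where a send and a receive are enabled at the same instant. We give a weaker condition that admits races. It holds exactly when the dual pair is communication safe, satisfies progress, and agrees on its time windows. For any number of parties, and without duality, we show that safety together with progress is PSPACE-complete, provided that every race able to recur in zero time commutes. Queues may be unbounded. Dropping either safety or this proviso makes the problem undecidable, even for dual pairs.

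**Keywords:** Session types · Mixed-choice · Timeouts · Progress · Decidability

## 1. Introduction

A party that waits for a message and may instead announce a timeout is making a mixed-choice. Under asynchronous communication the two messages can cross, and the parties then follow different branches of the protocol. TOAST [PBMK25] prevents this with clocks: the guards of sends and receives in a choice must be disjoint. Together with a feasibility condition, this gives the *Progress of Systems* theorem of that paper, which states that a well-formed type composed with its dual never gets stuck.

Disjointness excludes even a timeout with a shared deadline, such as
$$\{\,?\mathit{data}(x\le 3).S_1,\ \ !\mathit{tout}(x\ge 3).S_2\,\}.$$
This choice can be harmless, depending on $S_1$ and $S_2$. The theorem also says nothing about partners that are not dual, and its authors list several parties as future work.

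Ideally, one would have a decidable condition equivalent to progress for all types. No such condition exists (Theorem 4.3). However, well-formed types also enjoy *safety*: the oldest message in a queue can always be received. We show that safety and progress together can be characterised far beyond the well-formed types.

**Contributions.**

- We define *weak well-formedness*, which allows races that commute up to subtyping. It follows from well-formedness, implies progress, and has an exact converse (Theorem 3.5).
- We extend the progress theorem to any number of parties. When all races commute, safety and progress together are equivalent to a synchronous check (Theorem 3.7).
- We decide safety and progress when races need not commute, and we treat *$b$-safety*, which lets up to $b$ messages wait (Theorem 4.2).
- We prove matching undecidability results (Theorem 4.3).

The last two items give the following classification. A *Zeno race* is one that can recur without time passing.

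| Races allowed | Safety and progress | $b$-safety and progress, $b\ge1$ | Progress alone |
|---|---|---|---|
| No Zeno races | PSPACE-complete | PSPACE-complete | undecidable |
| Zeno races commute | PSPACE-complete | undecidable | undecidable |
| All | undecidable | undecidable | undecidable |

**Outline.** Section 2 gives the model. Section 3 presents the progress theorems, and Section 4 the decision procedure and its limits. Section 5 gives examples. Sections 6 and 7 discuss related and future work. The proofs are in Appendices A–C.

## 2. TOAST for Several Roles

**Clocks & Constraints.** There are finitely many roles $p,q,r,\dots$, and each role $p$ has its own finite set $X_p$ of clocks. A valuation $\nu$ maps clocks to $\mathbb R_{\ge0}$. We write $\nu_0$ for the zero valuation, $\nu+t$ for a delay, and $\nu[\lambda\mapsto0]$ for resetting the clocks in $\lambda$. A constraint $\delta$ is a Boolean combination of $x>n$, $x=n$, $x-y>n$ and $x-y=n$, with $n\in\mathbb Q_{\ge0}$.

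### 2.1. Syntax

A message $m$ consists of a sender, a different receiver, a label and a payload type. Payload types are treated as opaque symbols. Types are given by
$$S::=\{\square_i\, m_i(\delta_i,\lambda_i).S_i\}_{i\in I}\ \mid\ \mu\alpha.S\ \mid\ \alpha\ \mid\ \mathtt{end},\qquad \square::=\ !\ \mid\ ?$$
Types are closed and contractive, and the messages of a choice are distinct. In a type for $p$, sends have sender $p$ and receives have receiver $p$. Examples omit true guards and empty resets, and write $q!l$ or $q?l$ when the partner must be named. With two roles, the *dual* $\overline S$ exchanges $!$ and $?$ and uses a separate copy of the clocks.

We regard a type as a finite graph. Its *nodes* are its choices and its occurrences of $\mathtt{end}$. Both $\mu\alpha.S$ and $\alpha$ stand for the node to which they unfold.

### 2.2. Semantics

*Configurations.* A configuration $c=(\nu,s)$ pairs a valuation with a node. If $s$ has an option $\square m(\delta,\lambda).s'$ and $\nu\models\delta$, the *action* $\square m$ is enabled and
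$$c\cdot\square m=(\nu[\lambda\mapsto0],s').$$
Otherwise $c\cdot\square m$ is undefined. Put $c+t=(\nu+t,s)$. The *windows* of $c$ are
$$W^{\square}(c)=\{t\ge0:\ (c+t)\cdot\square m\text{ is defined for some }m\}.$$
We use the following terms.

- $c$ is *future-enabled* if one of its windows is non-empty.
- $c$ is *live* if it is future-enabled or at $\mathtt{end}$.
- A delay $t$ is *permitted* at $c$ if $c+t$ is future-enabled or $c$ is not.
- $\mathrm{Reach}(S)$ is the set of configurations obtained from $(\nu_0,S)$ by actions and permitted delays.

*Queues.* Each role has a queue $M$, listed oldest first. Let $m$ be the oldest message in $M$ that is the first from its sender and has $c\cdot{?m}$ defined. Then $\mathrm{rd}(c,M)=(c\cdot{?m},M')$, where $M'$ omits that occurrence of $m$. If there is no such message, $\mathrm{rd}(c,M)$ is undefined. Note that
$$\mathrm{rd}(c,B)=(c',B')\quad\Longrightarrow\quad \mathrm{rd}(c,BN)=(c',B'N).\tag{1}$$

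*Systems.* A system is a family of types $(S_p)_p$. Its states are families $(c_p,M_p)_p$, starting from $c_p=(\nu_0,S_p)$ with empty queues. There are three kinds of step.

- **[send]** Role $p$ moves to $c_p\cdot{!m}$, and $m$ is appended to its receiver's queue.
- **[recv]** Role $p$ moves to $\mathrm{rd}(c_p,M_p)$.
- **[time]** Every $c_p$ becomes $c_p+t$. For every $p$, the delay must be permitted at $c_p$ (persistency), and $\mathrm{rd}(c_p+t',M_p)$ must be undefined for all $t'<t$ (urgency).

Runs are finite, and we omit zero delays from them.

For two roles this is the semantics of [PBMK25], and we write the system as $S_p\mid S_q$. If the receives enabled at any one configuration all have the same sender, it amounts to one FIFO channel per ordered pair of roles. Otherwise a choice between senders is resolved by order of arrival.

### 2.3. Progress and Safety

**Definition 2.1 (Progress).** A state is *final* if all roles are at $\mathtt{end}$ and all queues are empty. It is *stuck* if it is not final and cannot perform a delay $t\ge0$ followed by a send or receive. A system *satisfies progress* if no reachable state is stuck.

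**Definition 2.2 (Safety).** A pair $(c,M)$ is *$b$-safe* if $|M|\le b$, or if $\mathrm{rd}(c,B)$ is defined for the prefix $B$ of $M$ of length $b+1$. A state is $b$-safe if all its roles are, and a system is $b$-safe if all its reachable states are. *Safe* means $0$-safe.

In a safe state, a receive always takes the oldest message. If such a state has a non-empty queue, then it is not stuck and time cannot pass. By (1), safety implies $b$-safety for every $b$.

## 3. Races, Weak Well-formedness, and Progress

### 3.1. Commuting Races

The *profile* of a configuration consists of its two windows and whether it is at $\mathtt{end}$.

**Definition 3.1 (Subtyping).** Let $\preceq$ be the largest relation on configurations such that $c\preceq d$ implies:

1. $c$ and $d$ have the same profile;
2. if $c\cdot{!m}$ is defined, then so is $d\cdot{!m}$, and $c\cdot{!m}\preceq d\cdot{!m}$;
3. if $d\cdot{?m}$ is defined, then so is $c\cdot{?m}$, and $c\cdot{?m}\preceq d\cdot{?m}$;
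4. $c+t\preceq d+t$ for all $t\ge0$.

**Definition 3.2 (Races).** A *race* of $S$ is a triple $(c,a,m)$ with $c\in\mathrm{Reach}(S)$ and both $c\cdot{!a}$ and $c\cdot{?m}$ defined. It *commutes* if both sides below are defined and
$$c\cdot{!a}\cdot{?m}\ \preceq\ c\cdot{?m}\cdot{!a}.$$
It is a *Zeno race* if a possibly empty sequence of actions, with no delay, leads from $c\cdot{!a}$ back to $c$.

### 3.2. Dual Types

**Definition 3.3 (Weak Well-formedness).** A type $S$ is *weakly well-formed* if every configuration in $\mathrm{Reach}(S)$ is live and every race of $S$ commutes.

**Proposition 3.4.** *Every type that is well-formed in the sense of [PBMK25] is weakly well-formed and has no races.*

A system with roles $p,q$ has *matching windows* if every reachable state with empty queues satisfies
$$W^!(c_p)=W^?(c_q)\quad\text{and}\quad W^?(c_p)=W^!(c_q).$$
The compatibility invariant of [PBMK25] asks for more: at such states the types must be dual and the valuations equal.

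**Theorem 3.5 (Progress of Dual Types).** *The following are equivalent.*

1. *$S$ is weakly well-formed.*
2. *$S\mid\overline S$ is safe, satisfies progress, and has matching windows.*

*Moreover, if all races of $S$ commute, then $S\mid\overline S$ satisfies progress if and only if every configuration in $\mathrm{Reach}(S)$ is live.*

By Proposition 3.4, this contains the progress theorem of [PBMK25]. The last sentence also characterises progress exactly for every type whose send and receive guards are disjoint.

### 3.3. Several Roles

With more roles, a synchronous check takes the place of duality. The *synchronous semantics* acts on tuples $(c_p)_p$, starting from the initial configurations. A step is either a delay permitted at every $c_p$, or a simultaneous $!m$ and $?m$ by the sender and receiver of $m$.

**Definition 3.6 (Synchronous Compatibility).** A tuple is *faulty* if some role can send a message that its receiver cannot receive, or if the tuple with empty queues is a stuck state. A system is *synchronously compatible* if no synchronously reachable tuple is faulty.

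**Theorem 3.7 (Progress of Multiparty Systems).** *Suppose all races of all $S_p$ commute. Then $(S_p)_p$ is safe and satisfies progress if and only if it is synchronously compatible.*

The proofs are in Appendix A. Messages may now be in transit in both directions, so the half-duplex invariant of [PBMK25] fails. We instead take a minimal run to an error and show that it uses no commuting race.

## 4. Deciding Progress

### 4.1. Summaries

Races that do not commute produce behaviour that the synchronous semantics misses. If they cannot recur in zero time, however, each role meets only polynomially many of them in one instant. Its queue then splits into polynomially many batches, and it suffices to record the effect of each batch.

Fix $b\ge0$. A *view* is a pair $e=(c,B)$ with $|B|\le b$. Sends act on its first component. The arrival of a message acts by
$$(c,B)\triangleleft m=\begin{cases}(c,Bm)&\text{if }|B|<b,\\ \mathrm{rd}(c,Bm)&\text{if }|B|=b\text{ and this is defined},\\ \bot&\text{otherwise.}\end{cases}$$
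Put $\bot\triangleleft m=\bot$, and extend $\triangleleft$ to sequences of messages.

**Definition 4.1 (Summaries).** A *$k$-summary* gives each role a list
$$(e_0,f_1,e_1,\dots,f_j,e_j),\qquad 0\le j\le k,$$
whose entries are views or $\bot$. Initially each list contains only the role's initial configuration with an empty queue. The steps are as follows.

- **[guess]** If $j<k$ and $e_j=((\nu,s),B)$, append $f,f$ to the list, where $f=((\nu[\lambda\mapsto0],s'),B)$ for any node $s'$ and any $\lambda$.
- **[emit]** For a message $m$, replace the sender's first entry $e$ by $e\cdot{!m}$, and the receiver's last entry $e'$ by $e'\triangleleft m$.
- **[merge]** If $j\ge1$ and $e_0=f_1$, delete these two entries.
- **[read]** If $j=0$, replace $e_0$ by $\mathrm{rd}(e_0)$.
- **[wait]** If every list is a single view, apply [time] to the state they form.

A summary is *bad* if some first entry is $\bot$, or if every list is a single view and these views form a stuck state.

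A list records a prediction: the role will send until it reaches $f_1$, consume a batch that takes it to $e_1$, send until it reaches $f_2$, and so on. Rule [merge] confirms the first part of this prediction.

**Theorem 4.2 (Decidability).** *Let $k=\max_p n_p(|X_p|+1)$, where $n_p$ is the number of nodes of $S_p$. Suppose that either*

- *(i) no $S_p$ has a Zeno race, and $b\ge0$ is arbitrary; or*
- *(ii) every Zeno race of every $S_p$ commutes, and $b=0$.*

*Then $(S_p)_p$ is $b$-safe and satisfies progress if and only if no bad $k$-summary is reachable.*

*In both cases the problem is PSPACE-complete, with the roles part of the input and $b$ in unary. Both hypotheses can be checked in PSPACE. Weak well-formedness is also PSPACE-complete.*

The proof is in Appendix B. Case (i) includes all well-formed dual pairs, all non-recursive systems, and all systems in which every loop takes time. Case (ii) also includes all weakly well-formed dual pairs.

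### 4.2. Limits

**Theorem 4.3 (Undecidability).** *Each of the following problems is undecidable, and its positive instances are not recursively enumerable.*

- *(a) Progress of $S\mid\overline S$, when neither type has a Zeno race.*
- *(b) Progress of $S\mid\overline S$, when this system is safe.*
- *(c) For any fixed $b\ge1$, $b$-safety together with progress, for three roles all of whose races commute.*

The proof, in Appendix C, uses no clocks. By (a), no recursively enumerable notion of well-formedness is both sound and complete for progress. By (b), the restriction on Zeno races in Theorem 4.2 cannot be dropped. By (c), its two cases cannot be combined.

## 5. Expressiveness

**Example 5.1 (A Shared Deadline).** Consider
$$\mu\alpha.\left\{\begin{array}{l}?\mathit{data}(x\le3).\{\,!\mathit{ack}(x\le4).\mathtt{end},\ \ !\mathit{tout}(x=3,\{x\}).\alpha\,\},\\ !\mathit{tout}(x\ge3).\{\,?\mathit{data}(x=3,\{x\}).\alpha,\ \ ?\mathit{retry}(\mathtt{true},\{x\}).\alpha\,\}\end{array}\right\}.$$
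This type is not well-formed, since its first two guards overlap. Its only race is at $x=3$, where both orders lead back to the initial configuration. All reachable configurations are live, so Theorem 3.5 applies. △

**Example 5.2 (Beyond Compatibility).** Both of these types are weakly well-formed:
$$\mu\alpha.\{\,!a(x<1).\alpha,\ \ ?m(x<1).\alpha,\ \ !\mathit{stop}(x=1).\mathtt{end}\,\},$$
$$\{\,!u.?v.!a.\mathtt{end},\ \ ?v.!u.\{!a.\mathtt{end},\ !a'.\mathtt{end}\}\,\}.$$
When the first is composed with its dual, both queues can grow without bound at once. With the second, if $u$ and $v$ cross, the parties continue with empty queues and types that are not dual. △

**Example 5.3 (A Race That Does Not Commute).** A server $q$ may stop a worker $p$ at time 3 and hand the job to a backup $r$:
$$\begin{aligned}
S_p&=\{\,q!\mathit{res}(x\le3).\{q?\mathit{ok}.\mathtt{end},\ q?\mathit{stop}.\mathtt{end}\},\ \ q?\mathit{stop}(x=3).q!\mathit{quit}.\mathtt{end}\,\},\\
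S_q&=\{\,p?\mathit{res}(y\le3).p!\mathit{ok}.r!\mathit{done}.\mathtt{end},\\
&\qquad p!\mathit{stop}(y=3).\{p?\mathit{res}.r!\mathit{done}.\mathtt{end},\ p?\mathit{quit}.r!\mathit{run}.\mathtt{end}\}\,\},\\
S_r&=\{\,q?\mathit{done}.\mathtt{end},\ \ q?\mathit{run}.\mathtt{end}\,\}.
\end{aligned}$$
The server cannot send $\mathit{stop}$ after receiving $\mathit{res}$, so its race does not commute. There are no Zeno races, so Theorem 4.2 covers the system. It is safe and satisfies progress. △

## 6. Related Work

**Timed session types.** The closest work is that of Pears et al. [PBMK25], which builds on [BMVY19]. The syntax, binary semantics and definition of progress used here are theirs. Murgia [Mur18] showed that, with urgent receives, synchronous progress implies asynchronous progress for binary timed types without mixed-choice. The idea of draining queues in Lemma A.3 is his notion of remainder. The multiparty timed theories [BYY14, BLY15, HLY24] give sufficient conditions and do not have mixed-choice.

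**Asynchronous mixed-choice.** Bocchi et al. [BHVT26] prove progress for multiparty types with an asymmetric mixed-choice and a runtime that purges stale messages. Barbanera and Dezani-Ciancaglini [BD26] obtain lock freedom from a type system for mixed-choice. Both theories are untimed and give sufficient conditions. They also provide global types and guarantees for each participant, which we do not, so our results do not subsume theirs.

**Diamonds and half-duplex systems.** Commutation conditions are classical in delay-insensitive circuits [Udd86] and in desynchronisation. Beohar and Cuijpers [BC14] give necessary and sufficient conditions for an untimed synchronous design to be equivalent to its asynchronous version. Our condition is timed, and its diamond closes only up to a preorder. That preorder adapts alternating simulation [AHKV98] and session subtyping [GH05]. Our safety is a timed form of the strong compatibility of Hennicker and Bidoit [HB18]. The runs in Lemma A.3 are half-duplex in the sense of [DGL21].

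**Bounded analyses and undecidability.** Bounding the number of phases of a queue system appears in [LMP08], and guessing intermediate states to be confirmed later appears in [LR09]. Here the bound holds per instant and is derived from the types, so the analysis is complete. Simulating a machine by circulating its memory through queues goes back to [BZ83]. Theorem 4.3(a) is essentially known from work on channel contracts (see [LV11]). We include it because parts (b) and (c) build on its construction.

## 7. Conclusion

The progress theorem for TOAST extends to overlapping guards, non-dual partners and any number of roles. Together with safety, progress can be decided exactly whenever the races that recur in zero time commute. Progress alone has no effective characterisation.

**Future Work.** Our results concern types. Progress for the typed processes of [PBMK25] is not addressed here. Neither is a language of timed global types whose projections satisfy Theorem 3.7.

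## Appendix A. Proof of Progress

### A.1. Auxiliary Facts

**Lemma A.1.**

1. *For a state with empty queues, the profiles determine which delays it can perform and whether it is stuck.*
2. *The relation $\preceq$ is reflexive, and $c\preceq d$ implies $\overline d\preceq\overline c$.*
3. *If all races of $S$ commute, then so do all races of $\overline S$.*

*Proof.* (1) With empty queues, urgency is vacuous and no receive is possible. The windows determine the permitted delays and the times at which a send is enabled. The profiles also determine whether the state is final.

(2) The identity satisfies Definition 3.1. Dualising and reversing a pair exchanges clauses 2 and 3 and preserves the others.

(3) The races of $\overline S$ are the triples $(\overline c,m,a)$ with $(c,a,m)$ a race of $S$. Apply (2). ∎

*Proof of Proposition 3.4.* A derivation in the formation rules of [PBMK25] assigns a constraint $\gamma_s$ to each node $s$. It is $\mathtt{true}$ at $\mathtt{end}$. At a choice, it holds exactly when some guard holds now or after a delay. The rules for recursion give $\mu\alpha.S$ and $\alpha$ the constraint of $S$. Hence $\nu\models\gamma_s$ if and only if $(\nu,s)$ is live.

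Well-formedness requires $\nu_0$ to satisfy the constraint of the initial node. The (feasibility) premise requires each guard, after its reset, to imply the constraint of its continuation. So the initial configuration is live, and actions lead to live configurations. Permitted delays preserve liveness by definition. Finally, the (mixed-choice) premise makes guards of opposite directions disjoint, so there are no races. ∎

### A.2. Normal Runs

A send in a run is a *$b$-crossing* if the sender's own queue holds more than $b$ messages at that step, and the sender's next action, if there is one, is a receive.

Suppose a $0$-crossing $!a$ is made from a safe state. It determines a race $(c,a,m)$, where $c$ is the sender's configuration and $m$ is the oldest message in its queue. We say that the crossing *commutes* if this race does.

**Lemma A.2 (Normal Runs).** *Let $Z$ be a set of states with empty queues, membership of which depends only on the profiles. Call a state an error if it is unsafe or in $Z$. If an error is reachable, then there is a run whose last state is its only error and in which no $0$-crossing commutes.*

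*Proof.* Define the *weight* of a run as the sum, over its sends, of the length of the sender's queue at that step. Choose a run to an error with least weight, and cut it at its first error. Suppose it has a commuting crossing by role $p$, with race $(c,a,m)$.

Since $c\cdot{!a}\cdot{?m}$ is defined, no time passes after the crossing until $p$ acts again. If $p$ does act again, it receives $m$. If it does not, then in the last state $p$ is safe and has a non-empty queue. The error is then that another role is unsafe, so we may append the receive of $m$ and still end in an error, with the same weight. In either case the run has the form
$$\rho_1\ (p{:}\,!a)\ \rho_2\ (p{:}\,?m)\ \rho_3,$$
where $\rho_2$ contains only actions of other roles, and every step of $\rho_3$ starts from a safe state.

The sequence $\rho_1\,(p{:}\,?m)\,(p{:}\,!a)\,\rho_2$ is also a run, because $c\cdot{?m}\cdot{!a}$ is defined and the other roles see the same arrivals. Compare its last state, the *new* state, with the *old* state just before $\rho_3$. The queues are equal, and each old configuration is $\preceq$ the new one.

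Replay $\rho_3$ from the new state, stopping if the new state becomes unsafe. While it is safe, each step can be replayed and preserves this relation:

- A send is matched by clause 2 of Definition 3.1.
- A receive takes the oldest message on both sides, and clause 3 applies.
- A delay occurs with empty queues, and clauses 1 and 4 apply.

If the replay finishes, the old state is an error. If it is unsafe, so is the new state, by clause 3. If it is in $Z$, so is the new state, by clause 1.

Thus the new run reaches an error. The send $!a$ contributes one less to its weight, and every other send contributes the same or is omitted. This contradicts minimality. ∎

**Lemma A.3.** *Suppose all races commute and the system is synchronously compatible. Then it is safe, and every reachable state with empty queues has the profiles of a synchronously reachable tuple.*

*Proof.* Let $Z$ consist of the states with empty queues whose profiles are not those of any synchronously reachable tuple. Suppose an error is reachable. Lemma A.2 gives a run to an error with no $0$-crossings. Every send in this run is made with an empty queue: otherwise, the last of that role's consecutive sends would be a crossing.

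Write $c\cdot{?M}$ for the result of receiving all of $M$ in order. We show by induction along the run that $(c_p\cdot{?M_p})_p$ is defined and synchronously reachable.

- A receive leaves this tuple unchanged.
- A delay occurs with empty queues, so it is a synchronous delay.
- Suppose $p$ sends $m$ to $q$. As $M_p$ is empty, $!m$ is enabled in the tuple. The tuple is not faulty, so $c_q\cdot{?M_q}\cdot{?m}$ is defined. This is a synchronous step.

The last state is therefore safe and outside $Z$, a contradiction. ∎

### A.3. System Progress

*Proof of Theorem 3.7.* Every synchronously reachable tuple is a reachable state with empty queues. If it is faulty, then it is stuck or one send makes it unsafe. So safety and progress imply synchronous compatibility.

Conversely, assume synchronous compatibility. Lemma A.3 gives safety, so no reachable state with a non-empty queue is stuck. A reachable state with empty queues has the profiles of a non-faulty tuple, so it is not stuck by Lemma A.1(1). ∎

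*Proof of Theorem 3.5.* The synchronously reachable tuples of $S\mid\overline S$ are the pairs $(c,\overline c)$ with $c\in\mathrm{Reach}(S)$. Each is also a reachable state with empty queues. In such a pair every send has a matching receive, and the pair is stuck exactly when $c$ is not live. In particular, progress implies that all of $\mathrm{Reach}(S)$ is live.

(1) ⇒ (2). The system is synchronously compatible by the remarks above, and all its races commute by Lemma A.1(3). Theorem 3.7 gives safety and progress. Each $(c,\overline c)$ has matching windows, so Lemma A.3 gives matching windows for the system. This also proves the last sentence of the theorem.

(2) ⇒ (1). It remains to show that races commute. Define two relations:

- $R_1$ contains $(c,d)$ if $(c,\overline d)$ with empty queues is reachable.
- $R_2$ contains $(c,d)$ if $c$ and $d$ have the same profile and their windows are empty.

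We check that $R_1\cup R_2$ satisfies Definition 3.1. Pairs in $R_2$ have no actions and remain in $R_2$ after any delay. Now let $(c,d)\in R_1$.

1. Matching windows says that $c$ and $d$ have the same windows. If exactly one were at $\mathtt{end}$, all windows would be empty and the state would be stuck. So their profiles agree.
2. If $c\cdot{!m}$ is defined, the first role can send $m$. By safety the second role can then receive it. Hence $(c\cdot{!m},d\cdot{!m})\in R_1$.
3. If $d\cdot{?m}$ is defined, the second role can send $m$. Symmetrically, $(c\cdot{?m},d\cdot{?m})\in R_1$.
4. A delay $t$ is permitted at both configurations or at neither. In the first case $(c+t,d+t)\in R_1$. In the second it is in $R_2$.

Thus $R_1\subseteq{\preceq}$. Given a race $(c,a,m)$, start from $(c,\overline c)$, and let the first role send $a$ and the second send $m$. By safety both messages can then be received. Hence $(c\cdot{!a}\cdot{?m},\ c\cdot{?m}\cdot{!a})\in R_1$, and the race commutes. ∎

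## Appendix B. Proof of Decidability

In this appendix an *error* is a state that is stuck or not $b$-safe. A *round* is a maximal segment of a run without delays.

### B.1. Counting Crossings

**Lemma B.1.** *Under either hypothesis of Theorem 4.2, if an error is reachable, then there is a run whose last state is its only error and in which each role makes at most $k$ $b$-crossings per round.*

*Proof.* In case (i), take any run to a first error. In case (ii), take the run given by Lemma A.2, with $Z$ the set of stuck states with empty queues.

A $b$-crossing $!a$ at configuration $c$ is made from a $b$-safe state, by a role holding more than $b$ messages. So a receive $?m$ is enabled, and $(c,a,m)$ is a race. It is not a Zeno race. In case (i) there are none, and in case (ii) this race does not commute. Therefore the role cannot return to $c$ in the same round.

Within a round, the valuation of $p$ changes only by resets, so it takes at most $|X_p|+1$ values. Thus $p$ visits at most $n_p(|X_p|+1)$ configurations, and makes at most one crossing at each. ∎

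### B.2. Correctness of Summaries

**Lemma B.2 (Soundness).** *If a bad $k$-summary is reachable, then so is an error.*

*Proof.* Suppose no error is reachable. We show that every reachable summary is *represented* by a reachable state, in the following sense. For each role, the first entry is a view $e_0=(c,B)$, and the role has configuration $c$ and queue $BN_1\cdots N_j$, where $f_i\triangleleft N_i=e_i$ for all $i$.

First, consider a role at $(c,BmN)$ in a reachable state, with $|B|\le b$. Since the state is $b$-safe, $(c,B)\triangleleft m$ is a view $(c',B')$. The role reaches $(c',B'N)$ by no step if $|B|<b$, and by one receive if $|B|=b$, using (1). Call this *absorbing* $m$.

Now consider each summary step.

- For [guess], take $N_{j+1}$ empty.
- For [emit], perform the send. If the receiver has $j\ge1$, append $m$ to $N_j$. Otherwise absorb $m$.
- For [merge], absorb the messages of $N_1$ in order. This leads from $e_0=f_1$ to $e_1$.
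- For [read] and [wait], perform the same step in the system.

So no first entry is ever $\bot$. A summary of single views is itself a reachable state, and hence is not stuck. ∎

**Lemma B.3 (Completeness).** *If there is a run as in Lemma B.1, then a bad $k$-summary is reachable.*

*Proof.* At each position of the run, split a role's queue as $BN$, where $B$ is the longest prefix of length at most $b$. Call $e=(c,B)$ its view and $N$ its *overflow*.

Suppose the overflow is $mN'$ in a $b$-safe state. Then time cannot pass. By (1), a receive by this role leads to the view $e\triangleleft m$ and the overflow $N'$.

List the role's future actions until its present overflow $N$ has been consumed in this way. If the run ends first, pad the list with formal consumptions of the remaining messages. The result has a unique form
$$\triangleleft N_0\ \ w_1\ \triangleleft N_1\ \cdots\ w_j\ \triangleleft N_j,\qquad N=N_0N_1\cdots N_j,$$
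where the $w_i$ are non-empty sequences of sends and $N_1,\dots,N_j$ are non-empty. Call this the role's *plan*. The last send of each $w_i$ is a $b$-crossing in the current round, so $j\le k$. Assign the role the list
$$e_0=e\triangleleft N_0,\qquad f_i=e_{i-1}\cdot w_i,\qquad e_i=f_i\triangleleft N_i .$$
At the first position this is the initial summary. We show that each step of the run is matched by summary steps, stopping early if a bad summary appears.

- *A delay.* All overflows are empty, and [wait] applies.
- *A receive with empty overflow.* Rule [read] applies.
- *A receive with non-empty overflow.* It consumes the first message of $N_0$, and the list is unchanged.
- *A send of $m$ from $p$ to $q$.* We use [emit], possibly preceded by [guess] for $q$ and followed by [merge] for $p$.
  - If $p$ has empty overflow, its only entry becomes $e_0\cdot{!m}$. Otherwise $N_0$ is empty and $!m$ begins $w_1$, so again the first entry becomes $e_0\cdot{!m}$. If this exhausts $w_1$, that entry equals $f_1$, and [merge] gives the new list.
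  - If $q$ holds fewer than $b$ messages, its only entry becomes $e_0\triangleleft m$. Otherwise $m$ joins its overflow, and its plan is extended by $w\ \triangleleft m$ for some sequence of sends $w$. If $w$ is empty, the last entry becomes $e_j\triangleleft m$. If not, first apply [guess] with $f=e_j\cdot w$. This is allowed because the new plan also has at most $k$ blocks of sends.

At the last position the plans contain no sends, so each list is $(e\triangleleft N)$. If some role is not $b$-safe, its entry is $\bot$. Otherwise the state is $b$-safe and stuck. Then all overflows are empty, and the summary is that stuck state. In both cases it is bad. ∎

### B.3. Complexity

*Proof of Theorem 4.2.* The equivalence follows from Lemmas B.1–B.3.

*Regions.* Scale all constants to integers, and let $K$ be the largest. Call two joint valuations equivalent if they lie in the same region for $K$ and satisfy the same constraints $x-y>n$ and $x-y=n$, for integers $0\le n\le K$. We use the following standard facts ([AD94], and [BDGP98] for difference constraints).

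- Classes have descriptions of polynomial size, and guards are unions of classes.
- Resets and time successors are well defined on classes and computable in polynomial space.
- As time passes, equivalent valuations traverse the same sequence of classes. Each class is either always left at once, or always occupied for an interval. Such an interval is open on the left unless the delay starts in it.

Consequently, persistency, urgency, equality of profiles and being stuck can all be evaluated in polynomial space, by walking along the time successors.

*Upper bound.* Every valuation in a summary is obtained by resets from the joint valuation $\nu$ at the start of the current round. So we store the class of $\nu$ and, for each entry other than $\bot$, a node, a set of reset clocks and at most $b$ messages. This takes polynomial space.

These data determine every summary step. For the equality test in [merge], note that two sets of resets give the same valuation exactly when the clocks in their symmetric difference are $0$ in $\nu$. A nondeterministic search for a bad summary therefore uses polynomial space, and Savitch's theorem applies.

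*Checking the hypotheses.* Races and non-live configurations are found by a search over classes. To test whether a race is Zeno, search for a sequence of actions that starts with $!a$, returns to the same node, and resets only clocks that were already $0$.

To test commutation, run two copies of the type with disjoint clocks. Both follow the same path to the race and then take the two orders. Actions are deterministic, so $\preceq$ fails exactly when some finite sequence of matched moves, as in clauses 2–4, reaches different profiles or an unmatched action. This is again a search over classes. Hence both hypotheses, and weak well-formedness, can be checked in PSPACE.

*Lower bound.* Propositional STRIPS planning is PSPACE-complete [Byl94]. It asks whether operators, each with a conjunctive precondition and a consistent set of assignments to Boolean variables, can reach a conjunctive goal. By renaming literals, we may assume that all variables are initially false.

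Use clocks $z$, $x_i$ and $y_i$, and read variable $i$ as the constraint $x_i-y_i>0$. Let $S=\mu\alpha.\{\dots\}$ have the following options:

- $!o(z=1\wedge\mathit{pre}_o,\ \lambda_o).\alpha$ for each operator $o$, where $\lambda_o$ contains $z$, each $y_i$ whose variable $o$ sets to true, and each $x_i$ whose variable $o$ sets to false;
- $!\mathit{idle}(z=1,\{z\}).\alpha$;
- $!\mathit{win}(z=1\wedge\mathit{goal}).\,!\mathit{dead}(\mathtt{false}).\mathtt{end}$.

All clocks are positive when $z=1$, so the resets perform the intended assignments. Neither $S$ nor $\overline S$ has a race. If the goal is unreachable, then $S$ is weakly well-formed, so $S\mid\overline S$ is safe and satisfies progress. If the goal is reachable, then $\mathrm{Reach}(S)$ contains a configuration that is not live, so both weak well-formedness and progress fail. ∎

## Appendix C. Proof of Undecidability

All guards in this appendix are $\mathtt{true}$, so configurations are just nodes. We describe types by finite graphs. Writing such a graph as a term may duplicate nodes, which does not affect the arguments.

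### C.1. Two Constructions

A tag system has a deletion number $\ell$, a word $P(g)$ for each letter $g$, and an initial word $w$. A step deletes the first $\ell$ letters and appends $P(g)$, where $g$ was the first letter. The system halts when fewer than $\ell$ letters remain. Halting is undecidable [Min61], so non-halting is not recursively enumerable.

Let $\Gamma$ be the alphabet with an added marker $\#$. For each $g\in\Gamma$, take a message $g$ from $p$ to $q$ and a message $g'$ from $q$ to $p$. Role $q$ echoes:
$$E=\mu\alpha.\{?g.!g'.\alpha\}_{g\in\Gamma}.$$
The type $A$ of role $p$ sends $w\#$ and then repeats the following.

1. Receive $\ell$ letters and remember the first, $g$. If the marker is among them, move at once to a node $H$ that loops on every $?g'$ and never sends.
2. Receive the remaining letters and send each one back, until the marker is received.
3. Send $P(g)\#$.

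Every node of $A$ and $E$ is either a *send node* with one option, or a *receive node* offering all letters.

**Lemma C.1.** *In $A\mid E$, the node $H$ is reachable if and only if the tag system halts, and this holds if and only if progress fails.*

*Proof.* At the start of each iteration, the letters that $p$ has sent and not received back form the current word followed by $\#$. This gives the first equivalence. Before $H$ is reached, a letter is outstanding whenever $p$ is at a receive node, so some step is enabled. Once $p$ is at $H$, the queues can be drained, which leaves a stuck state with $q$ at its receive node. ∎

For a type $U$ for $p$, a type $V$ for $q$, and fresh messages $u$ and $v$, define
$$O(U,V)=\{\,!u.?v.U,\ \ ?v.!u.\overline V\,\}.$$

**Lemma C.2.** *The system $O(U,V)\mid\overline{O(U,V)}$ satisfies progress if and only if $U\mid\overline U$, $\overline V\mid V$ and $U\mid V$ all do. The same holds for safety.*

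*Proof.* Each role opens with one send and one receive, and they cannot both receive first. The three remaining orders are all possible and lead to the three listed systems. Deleting the opening actions from a run gives a run of the corresponding system.

It remains to consider a role that has not finished its opening. Some opening action is then enabled, so the state is not stuck. If this role has not received the other's opening message, then its queue is empty or begins with that message, which it can receive. Otherwise it has not sent its own opening message. The other role is then still waiting, so this role's queue is empty. In both cases the role is safe. ∎

### C.2. The Reductions

*Proof of Theorem 4.3.* In each part we reduce from non-halting.

**(a)** Take $S=O(A,E)$. Races of $S$ and $\overline S$ occur only at the initial node, which is never revisited. The types $A$ and $\overline E$ have no races and are live everywhere. So $A\mid\overline A$ and $\overline E\mid E$ satisfy progress by Theorem 3.5. By Lemmas C.1 and C.2, $S\mid\overline S$ satisfies progress exactly when the tag system does not halt.

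**(b)** Let $C$ be a node with loops $!g$ and $?g'$ for all $g\in\Gamma$. Obtain $A^+$ by adding all options $?g'.C$ to every send node of $A$. Obtain $E^+$ by adding all options $?g.\overline C$ to every send node of $E$. Take $S=O(A^+,E^+)$.

Every node of $A^+$ and $E^+$ can receive every incoming letter, so $A^+\mid E^+$ is safe. A role at $C$ or $\overline C$ can always send. The other reachable states are those of $A\mid E$, and they are stuck in one system exactly when they are stuck in the other. So $A^+\mid E^+$ satisfies progress exactly when the tag system does not halt.

Next consider $A^+\mid\overline{A^+}$. It satisfies progress because $q$ can always send, and $p$ is safe because it can receive everything. To see that $q$ is safe, record the actions of the two roles as words $h_p$ and $h_q$ of messages. Both words label paths from the root of $A^+$.

Suppose first that one word is a prefix of the other, and that $q$ has a non-empty queue. Then $h_q$ is a proper prefix of $h_p$. The next letter of $h_p$ cannot be a receive, since $q$ has sent nothing further. So it is a send, and it is the oldest message in the queue of $q$. The path $h_p$ shows that $q$ can receive it.

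Otherwise the words first differ after a common prefix $h$. Consider the next action of each role.

- If one sends and the other receives, FIFO order makes the two messages equal. This contradicts the choice of $h$.
- If both receive, each must wait for a send that follows the other's receive. This is impossible.

So both send. The node of $A^+$ after $h$ is then a send node or $C$, and the send of $q$ takes $q$ to $\overline C$. There it can receive everything.

The same argument, with the roles exchanged, applies to $\overline{E^+}\mid E^+$. By Lemma C.2, $S\mid\overline S$ is always safe, and it satisfies progress exactly when the tag system does not halt.

**(c)** Add a role $r$ of type $p!\mathit{go}.q!\mathit{go}.\mathtt{end}$. Take a fresh message $i$ from $p$ to $q$, and fresh messages $i'$ and $\mathit{ok}$ from $q$ to $p$.

- Obtain $A^*$ from $A^+$ by adding loops $!i$, $?i'$ and $?\mathit{ok}$ at every node. Then add the option $r?\mathit{go}.D$ at $H$. The new node $D$ has loops $!i$, $?i'$ and all $?g'$, but it cannot receive $\mathit{ok}$.
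- Obtain $E^*$ from $E^+$ by adding loops $!i'$ and $?i$ at every node. Then add the option $r?\mathit{go}.D'$ at the receive node of $E$. The new node $D'$ has loops $!i'$, $!\mathit{ok}$, $?i$ and all $?g$.

*All races commute.* Every node $s\neq D$ of $A^*$ satisfies $s\preceq C$. Indeed, both nodes can always send and receive, every send of $s$ is a send of $C$, and every receive of $C$ is a receive of $s$. None of these actions leads to $D$.

If a race involves $i$, $i'$ or $\mathit{ok}$, both orders lead to the same node. Any other race of $A^*$ is between two letters, at a send node of $A$ or at $C$. Receiving first leads to $C$, and sending first leads to a node other than $D$. So it commutes. The argument for $E^*$ is the same, with $\overline C$ and $D'$.

*The reduction.* Progress holds because $p$ can always send $i$. The queue of $r$ is always empty, and each other queue holds at most one $\mathit{go}$. Each of $p$ and $q$ can receive every message from the other, except for $\mathit{ok}$ at $D$. Since $b\ge1$, a failure of $b$-safety therefore requires that $p$ is at $D$ and that $q$ has reached $D'$.

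In that case neither role ever entered $C$ or $\overline C$, as these nodes cannot be left. Cut the run where $p$ first reaches $H$. Delete all actions on the new messages, and all actions of $q$ at $D'$. What remains is a run of $A\mid E$ reaching $H$, so the tag system halts.

Conversely, suppose it halts. Follow $A\mid E$ to its stuck state, let both roles receive $\mathit{go}$, and let $q$ send $\mathit{ok}$ a total of $b+1$ times. The resulting state is not $b$-safe. ∎
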